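\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,geometry,enumerate,hyperref}

\newcommand{\QM}{Q^{(M)}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Sandwiched Dirichlet forms and heat loss]{A short proof of the boundary representation of sandwiched Dirichlet forms via heat loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keller, Lenz, Schmidt, Schwarz and Wirth represented forms between a regular Dirichlet form and its active main part by an open set and a boundary measure. We give a short proof of their theorem. The measure is read off from the semigroup inequalities as the initial rate at which the intermediate semigroup loses heat.
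\end{abstract}

\maketitle

\section*{Introduction}

Under Neumann boundary conditions a bounded domain keeps all of its heat, while under Dirichlet conditions the boundary absorbs whatever reaches it. Robin conditions lie in between, with a boundary measure that prescribes the rate of absorption. This suggests a way to find the boundary condition of an unknown intermediate semigroup: start from constant temperature and record where heat is lost.

Arendt and Warma \cite{AW03} showed that, under locality and regularity assumptions, every symmetric semigroup between the Dirichlet and the Neumann semigroup is of Robin type. Akhlil \cite{Akh18} removed the locality assumption by means of the Beurling--Deny formula. Arora, Chill and Djida \cite{ACD21} simplified this step, still for a local dominating form, and described domination by measures on a product space. For nonlinear versions see \cite{CW12,CC23}.

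Keller, Lenz, Schmidt, Schwarz and Wirth \cite{KLSSW} extended the result to an arbitrary, possibly nonlocal, regular Dirichlet form $Q$ on $L^2(X,m)$ without killing. The Neumann form is replaced by Schmidt's active main part $\QM$, which is regular on a larger space $\K=X\cup\partial X$. Their main result \cite[Theorem~4.6]{KLSSW} is the following (Theorem~\ref{thm:main} below).

\begin{theorem*}
For a Dirichlet form $Q'$ on $L^2(X,m)$, conditions (i) and (ii) are equivalent.
\begin{enumerate}[(i)]
\item There are an open set $O$ with $X\subseteq O\subseteq\K$ and a Radon measure $\mu$ on $O$, charging neither $X$ nor polar sets, such that $Q'$ is the closure of
$$f\mapsto \QM(f)+\int_O f^2\,d\mu,\qquad f\in D(\QM)\cap C_c(O).$$
\item The semigroup $(T'_t)$ of $Q'$ lies between those of $Q$ and $\QM$, and $D(Q')\cap C_c(\K)$ is a core for $Q'$.
\end{enumerate}
\end{theorem*}

The proof in \cite{KLSSW} first shows that $Q'-\QM$ is positive and local. It then extends this form to all of $C_c(O)$ and proves a representation theorem for positive local forms by partitions of unity. The converse implication goes through a description of the closure by quasi-continuous representatives, based on \cite{Sto92,SV96}. Later, Li and Ying \cite{LY24} treated sandwiched forms, including nonsymmetric ones, by multiplicative functionals and bivariate Revuz measures. In particular, they removed the core assumption from the theorem of Arendt and Warma. The case of graphs is presented in \cite{KLS26}.

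Our proof rests on the formula
\begin{equation}\label{eq:intro}
Q'(f)-\QM(f)=\lim_{t\to0}\frac1t\int_X f^2\,(1-T_t'1)\,dm
\end{equation}
for bounded $f\in D(Q')$. It follows from one chain of two inequalities, which are the two assumed dominations applied to a square. The right side is already a limit of integrals of $f^2$, so $\mu$ is simply a vague limit. The locality argument, the extension lemma and the representation theorem for bilinear forms are therefore not needed. Neither are the Beurling--Deny formula, measures on product spaces or Markov processes. The assertion on polar sets and the converse implication both come from one lattice inequality, without quasi-continuous representatives. Besides the construction of $\QM$ and $\K$, which the statement presupposes, we use only Ouhabaz's criterion and the textbook facts listed in Section~\ref{sec:setting}.

Several ingredients are known. Splitting the approximating forms into a jump part and a killing part, and recovering the killing measure from the latter, is classical; see \cite[Sections~3.2 and~4.5]{FOT}. The monotonicity in Lemma~\ref{lem:monotone} was observed for resolvents by Schmidt \cite[Section~3.1]{Sch20}, who proved it by a computation with simple functions. The set $O$ is the one used in \cite{KLSSW}, and our treatment of polar sets shortens the argument of \cite[Proposition~3.1]{KLSSW}. The point of this note is that the two dominations squeeze the jump part of $(T_t')$ to the limit $\QM$, and that this replaces the representation theory.

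Section~\ref{sec:setting} fixes the setting, Section~\ref{sec:loss} proves \eqref{eq:intro}, and Section~\ref{sec:main} proves the theorem. The appendix, which the proof does not use, recovers the explicit domain of the closure.

\section{Dirichlet forms, domination and the active main part}\label{sec:setting}

Let $X$ be a locally compact separable metric space with a Radon measure $m$ of full support. Functions are real-valued, and $\ip{\cdot,\cdot}$ is the inner product of $L^2=L^2(X,m)$. For a nonnegative quadratic form $q$ we put $\norm{f}_q^2=q(f)+\ip{f,f}$. A \emph{core} is a $\norm{\cdot}_q$-dense subspace of $D(q)$. Functions with compact support in an open set are extended by zero.

\subsection{Dirichlet forms and capacity}
A Dirichlet form $q$ with semigroup $(S_t)$ has the following properties.
\begin{enumerate}
\item[(D1)] For $f,g\in D(q)$, the \emph{approximating forms} $q_t(f,g)=t^{-1}\ip{f,g-S_tg}$ converge to $q(f,g)$ as $t\to0$.
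\item[(D2)] $D(q)\cap L^\infty$ is an algebra. For $f\in D(q)$, the functions $f^\varepsilon=f-\big((f\wedge\varepsilon)\vee(-\varepsilon)\big)$ lie in $D(q)$ and converge to $f$ in $\norm{\cdot}_q$ as $\varepsilon\to0$.
\item[(D3)] $D(q)$ is a lattice, $q(|f|)\le q(f)$ and $q(|f|\wedge|g|)\le q(f)+q(g)$.
\item[(D4)] If $f_n\in D(q)$, $\sup_n q(f_n)<\infty$ and $f_n\to f$ in $L^2$, then $f\in D(q)$ and $q(f_n,g)\to q(f,g)$ for all $g\in D(q)$.
\end{enumerate}
For (D1)--(D3) see \cite[Lemma~1.3.4, Theorems~1.4.1 and~1.4.2]{FOT}. The last inequality in (D3) follows from the first, the identity $2(u\wedge v)=u+v-|u-v|$ and the parallelogram law. Property (D4) is weak compactness of balls in the Hilbert space $D(q)$ and holds for every closed form. As usual, $S_t1=\sup_n S_tu_n\le1$, where $u_n\in L^2$ and $0\le u_n\nearrow1$. This does not depend on the choice of $(u_n)$.

The form $q$ is \emph{regular} if $D(q)\cap C_c(X)$ is a core and is uniformly dense in $C_c(X)$. Then, for each compact subset $K$ of an open set $U$, there is a \emph{cut-off function} $\psi\in D(q)\cap C_c(U)$ with $0\le\psi\le1$ and $\psi=1$ on $K$. Indeed, take $u\in C_c(U)$ with $u=3$ on $K$, take $v\in D(q)\cap C_c(X)$ with $|u-v|\le1$, and let $\psi=(v-1)_+\wedge1$.

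Sets of capacity zero are called \emph{polar}. We only need that subsets of polar sets are polar and that, for compact $K$,
\begin{equation}\label{eq:cap}
\operatorname{cap}(K)=\inf\{\norm{u}_q^2\mid u\in D(q)\cap C_c(X),\ u\ge1\text{ on }K\},
\end{equation}
see \cite[Lemma~2.2.7]{FOT}.

We also use Helly's selection theorem. On a locally compact separable metric space, a sequence of Radon measures that is bounded on each compact set has a subsequence converging \emph{vaguely}, that is, against all functions in $C_c$, to a Radon measure.

\subsection{Domination}
For bounded operators on $L^2$ we write $S\le S'$ if $Sf\le S'f$ for all $f\ge0$. For Dirichlet forms, $q\preceq q'$ means that their semigroups satisfy $S_t\le S_t'$ for all $t>0$. By \emph{Ouhabaz's criterion} (\cite{Ouh96}, see also \cite[Corollary~4.3]{MVV05}), this holds if and only if
\begin{itemize}
\item $D(q)$ is an \emph{order ideal} in $D(q')$, meaning that $D(q)\subseteq D(q')$ and that $f\in D(q)$, $g\in D(q')$ and $|g|\le|f|$ imply $g\in D(q)$, and
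\item $q(f,g)\ge q'(f,g)$ for all nonnegative $f,g\in D(q)$.
\end{itemize}

\subsection{The active main part and the boundary}
From now on $Q$ is a regular Dirichlet form on $L^2$. For $\varphi\in D(Q)$ with $0\le\varphi\le1$, consider the form $f\mapsto Q(\varphi f)-Q(\varphi f^2,\varphi)$ on the bounded $f\in L^2$ with $\varphi f,\varphi f^2\in D(Q)$. These forms are closable, and the \emph{active main part} $\QM$ is defined as the supremum of their closures. It is a Dirichlet form with $Q\preceq\QM$; see \cite[Section~3]{Sch20}. We say that $Q$ is \emph{without killing} if $\QM=Q$ on $D(Q)$.

If $f\in D(\QM)$ is bounded, then $\varphi f$ and $\varphi f^2$ lie in $D(\QM)$ and are bounded in modulus by multiples of $\varphi$, so they lie in $D(Q)$. For such $f$ the definition therefore reads
\begin{equation}\label{eq:mainpart}
\QM(f)=\sup\{Q(\varphi f)-Q(\varphi f^2,\varphi)\mid\varphi\in D(Q),\ 0\le\varphi\le1\}.
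\end{equation}

Let $\K$ be any locally compact separable metric space that contains $X$ as a dense open subset and on which $\QM$ is regular. Here $m$ is extended by zero to a Radon measure on $\K$, and $L^2(\K,m)$ is identified with $L^2$. The Gelfand spectrum used in \cite[Section~4.1]{KLSSW} is such a space, see \cite[Theorem~4.4]{Sch20}. The \emph{boundary} is $\partial X=\K\setminus X$. Polar sets always refer to $\QM$ on $\K$.

\section{The heat loss of a sandwiched semigroup}\label{sec:loss}

In this section we prove \eqref{eq:intro}. Fix $f\in L^\infty$. For a bounded self-adjoint operator $S$ on $L^2$ and $u\in L^2$, let
$$J(S,u)=\ip{uf^2,Su}-\ip{uf,S(uf)}.$$
If $S$ has a kernel $s$, this is the integral of $\frac12u(x)u(y)(f(x)-f(y))^2s(x,y)$, which explains the following lemma.

\begin{lemma}\label{lem:monotone}
If $0\le S\le S'$ and $0\le u\le u'$, then $J(S,u)\le J(S',u')$.
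\end{lemma}

\begin{proof}
By self-adjointness, $2J(S,u)=B(S,u,u)$ for the trilinear expression
$$B(S,u,v)=\ip{S(uf^2)-2fS(uf)+f^2Su,\,v}.$$
So it suffices to show $B(S,u,v)\ge0$ for $S,u,v\ge0$. Outside a single null set,
$$S(uf^2)-2cS(uf)+c^2Su=S\big(u(f-c)^2\big)\ge0$$
for all rational $c$. By continuity, the left side is then nonnegative for all real $c$. At the point $x$, take $c=f(x)$.
\end{proof}

We denote the semigroups of $Q$, $Q'$ and $\QM$ by $(T_t)$, $(T'_t)$ and $(T^{(M)}_t)$.

\begin{proposition}[Heat loss formula]\label{prop:loss}
Let $Q'$ be a Dirichlet form with $Q\preceq Q'\preceq\QM$, and let $\mu_t$ be the nonnegative measure $t^{-1}(1-T_t'1)\,m$. Then every bounded $f\in D(Q')$ satisfies
$$Q'(f)=\QM(f)+\lim_{t\to0}\int f^2\,d\mu_t.$$
\end{proposition}

\begin{proof}
Let $\varphi\in D(Q)$ with $0\le\varphi\le1$, and choose $u_n\in L^2$ with $\varphi\le u_n\nearrow1$. By the lemma,
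$$J(T_t,\varphi)\le J(T_t',u_n)\le J(T_t^{(M)},u_n).$$
For $S=T'_t$ and $S=T_t^{(M)}$ we have $u_nSu_n\nearrow S1$. Since $u_nf\to f$ in $L^2$, it follows that
$$J(S,u_n)\to\ip{f,f-Sf}-\int f^2(1-S1)\,dm.$$
Dividing by $t$ and using $T_t^{(M)}1\le1$, we obtain for the approximating forms
\begin{equation}\label{eq:squeeze}
Q_t(\varphi f)-Q_t(\varphi f^2,\varphi)\ \le\ Q_t'(f)-\int f^2\,d\mu_t\ \le\ \QM_t(f).
\end{equation}
Let $t\to0$. As $f\in D(\QM)$, the right side tends to $\QM(f)$. The left side tends to $Q(\varphi f)-Q(\varphi f^2,\varphi)$, whose supremum over $\varphi$ is $\QM(f)$ by \eqref{eq:mainpart}. Hence the middle term tends to $\QM(f)$. Since $Q'_t(f)\to Q'(f)$, the claim follows.
\end{proof}

\section{The boundary representation of sandwiched forms}\label{sec:main}

For an open set $O\subseteq\K$ and a Radon measure $\mu$ on $O$, let
$$\D_O=D(\QM)\cap C_c(O),\qquad R_{O,\mu}(f)=\QM(f)+\int_Of^2\,d\mu\quad(f\in\D_O).$$
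If $f\in\D_O$ and $g\in D(\QM)\cap C_c(\K)$, then (D3) and $|f|\wedge|g|\le|f|$ give
\begin{equation}\label{eq:lattice}
|f|\wedge|g|\in\D_O\quad\text{and}\quad R_{O,\mu}(|f|\wedge|g|)\le R_{O,\mu}(f)+\QM(g).
\end{equation}

\begin{theorem}[{\cite[Theorem~4.6]{KLSSW}}]\label{thm:main}
Suppose that the regular Dirichlet form $Q$ is without killing, and let $Q'$ be a Dirichlet form on $L^2$. Then (i) and (ii) are equivalent.
\begin{enumerate}[(i)]
\item $Q'$ is the closure of $R_{O,\mu}$ for some open set $O$ with $X\subseteq O\subseteq\K$ and some Radon measure $\mu$ on $O$ that satisfies $\mu(X)=0$ and charges no polar set.
\item $Q\preceq Q'\preceq\QM$, and $D(Q')\cap C_c(\K)$ is a core for $Q'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\implies$(i): \emph{The open set.} Let $O$ be the union of the sets $\{f\ne0\}$ over $f\in D(Q')\cap C_c(\K)$. It contains $X$, because $Q$ is regular and $D(Q)\subseteq D(Q')$. If $g\in\D_O$, compactness of $\supp g$ yields $f_1,\dots,f_k\in D(Q')\cap C_c(\K)$ with $|g|\le|f_1|+\dots+|f_k|$. So $g\in D(Q')$ by the ideal property. If $f\in D(Q')\cap C_c(\K)$, then $f^\varepsilon$ is supported in the compact set $\{|f|\ge\varepsilon\}\subseteq O$, so $f^\varepsilon\in\D_O$. By (D2) and (ii), $\D_O$ is a core for $Q'$.

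\emph{The measure.} Let $K\subseteq O$ be compact, with cut-off function $\psi\in\D_O$. Then $\mu_t(K)\le\int\psi^2\,d\mu_t$, which stays bounded as $t\to0$ by Proposition~\ref{prop:loss}. Hence a subsequence of $(\mu_{1/n})$ converges vaguely on $O$ to a Radon measure $\mu$. For $f\in\D_O$ we have $f^2\in C_c(O)$, so Proposition~\ref{prop:loss} gives $Q'(f)=R_{O,\mu}(f)$. Thus $Q'$ is the closure of $R_{O,\mu}$.

\emph{The null sets.} By inner regularity it suffices to show $\mu(K)=0$ for compact $K\subseteq O$ that lie in $X$ or are polar. If $K\subseteq X$, we can take the cut-off function $\psi$ in $D(Q)\cap C_c(X)$. Then
$$\mu(K)\le Q'(\psi)-\QM(\psi)\le Q(\psi)-\QM(\psi)=0.$$
If $K$ is polar, \eqref{eq:cap} yields $g_n\in D(\QM)\cap C_c(\K)$ with $g_n\ge1$ on $K$ and $\norm{g_n}_{\QM}\to0$. Let $\psi\in\D_O$ be a cut-off function for $K$, and put $h_n=\psi\wedge|g_n|$. Then $h_n=1$ on $K$ and $h_n\to0$ in $L^2$, and $\QM(h_n)\le Q'(h_n)$ is bounded by \eqref{eq:lattice}. Applying (D4) to both forms gives
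$$\mu(K)\le\int_O h_n\psi\,d\mu=Q'(h_n,\psi)-\QM(h_n,\psi)\to0.$$

(i)$\implies$(ii): The space $D(Q')\cap C_c(\K)$ contains the core $\D_O$, so it is a core. Since $\QM\le Q'$ on $\D_O$, (D4) gives $D(Q')\subseteq D(\QM)$. We check Ouhabaz's criterion for both dominations.

$Q'\preceq\QM$: Let $f\in D(Q')$ and $g\in D(\QM)$ with $|g|\le|f|$. To show $g\in D(Q')$ we may treat $g_+$ and $g_-$ separately, so assume $g\ge0$. Choose $f_n\in\D_O$ with $f_n\to f$ in $\norm{\cdot}_{Q'}$ and $g_n\in D(\QM)\cap C_c(\K)$ with $g_n\to g$ in $\norm{\cdot}_{\QM}$. Then $|f_n|\wedge|g_n|\to g$ in $L^2$, and $Q'(|f_n|\wedge|g_n|)$ is bounded by \eqref{eq:lattice}. So $g\in D(Q')$ by (D4).

Now let $f,g\in D(Q')$ be nonnegative, and approximate them in $\norm{\cdot}_{Q'}$ by $f_n,g_n\in\D_O$. The sequences $(|f_n|)$ and $(|g_n|)$ lie in $\D_O$, are bounded for both forms, and converge in $L^2$ to $f$ and $g$. By (D4),
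$$Q'(f,g)-\QM(f,g)=\lim_{k\to\infty}\lim_{n\to\infty}\int_O|f_n||g_k|\,d\mu\ge0.$$

$Q\preceq Q'$: Since $\mu(X)=0$ and $Q$ is without killing, $Q'=Q$ on $D(Q)\cap C_c(X)\subseteq\D_O$. This is a core for $Q$, so the closed form $Q'$ extends $Q$. Finally, $D(Q)$ is an order ideal in $D(\QM)$, and hence in the smaller space $D(Q')$.
\end{proof}

\begin{remark}
For every pair $(O,\mu)$ as in (i), the whole family $(\mu_t)$ converges:
$$\mu=\lim_{t\to0}\frac{1-T_t'1}{t}\,m\qquad\text{vaguely on }O.$$
Indeed, let $h\in C_c(O)$, and let $\psi\in\D_O$ be a cut-off function for $\supp h$. Choose $v\in D(\QM)\cap C_c(\K)$ with $|v-h|\le\varepsilon$. Then $v^\varepsilon$ vanishes outside $\supp h$, so $v^\varepsilon=v^\varepsilon\psi\in\D_O$ and $|h-v^\varepsilon|\le2\varepsilon\psi^2$. By Proposition~\ref{prop:loss} and polarization, the $\mu_t$-integrals of $v^\varepsilon\psi$ and $\psi^2$ converge to their $\mu$-integrals. Letting $\varepsilon\to0$ gives the same for $h$.
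\end{remark}

\appendix
\section{The domain of the closure}

In \cite[Corollary~4.7]{KLSSW} the theorem is restated with an explicit domain. That version follows from Theorem~\ref{thm:main} and the next proposition, which also shows that every pair $(O,\mu)$ allowed in (i) occurs. The proposition is known, see \cite{Sto92,SV96} and \cite[Proposition~3.1]{KLSSW}. We include a proof because \eqref{eq:lattice} makes it short.

We use three standard facts about the regular form $\QM$, see \cite[Section~2.1 and Theorem~4.4.3]{FOT}. Each $f\in D(\QM)$ has a quasi-continuous version $\tilde f$, unique quasi everywhere (q.e.), that is, up to a polar set. Convergence in $\norm{\cdot}_{\QM}$ implies q.e.\ convergence of these versions along a subsequence. The $\norm{\cdot}_{\QM}$-closure of $\D_O$ consists of the $f\in D(\QM)$ with $\tilde f=0$ q.e.\ on $\K\setminus O$.

\begin{proposition}
Let $O$ be open with $X\subseteq O\subseteq\K$, and let $\mu$ be a Radon measure on $O$ that charges no polar set. Then $R_{O,\mu}$ is closable, and its closure is the Dirichlet form $R$ given by
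\begin{align*}
D(R)&=\{f\in D(\QM)\mid\tilde f=0\text{ q.e.\ on }\K\setminus O,\ \tilde f\in L^2(O,\mu)\},\\
R(f)&=\QM(f)+\int_O\tilde f^2\,d\mu.
\end{align*}
\end{proposition}

\begin{proof}
The form $R$ is Markovian and extends $R_{O,\mu}$. It is densely defined because its domain contains $D(Q)\cap C_c(X)$. A $\norm{\cdot}_R$-Cauchy sequence converges in $\norm{\cdot}_{\QM}$, so a subsequence converges q.e., and hence $\mu$-a.e. By Fatou's lemma the limit lies in $D(R)$ and the sequence converges in $\norm{\cdot}_R$. Thus $R$ is closed, and $R_{O,\mu}$ has a closure $R_0$ that is a restriction of $R$.

As $D(R)$ is a lattice, it remains to show that each nonnegative $f\in D(R)$ lies in $D(R_0)$. Choose $f_n\in\D_O$ with $f_n\to f$ in $\norm{\cdot}_{\QM}$. For fixed $n$, \eqref{eq:lattice} bounds $R_0(|f_n|\wedge|f_k|)$ uniformly in $k$, so $|f_n|\wedge f\in D(R_0)$ by (D4). These functions converge to $f$ in $L^2$, and by (D3)
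$$R_0(|f_n|\wedge f)=R(|f_n|\wedge f)\le\QM(f_n)+R(f).$$
Another application of (D4) gives $f\in D(R_0)$.
\end{proof}

\end{document}
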